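\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LX}{\mathcal{L}(X)}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Cm}{\overline{\mathbb{C}_-}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of refined decay rates\\ for $C_0$-semigroups on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
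We give a short proof of the decay estimate of Santana and Carvalho for possibly unbounded $C_0$-semigroups on a Banach space of Fourier type $p$, when the resolvent of the generator grows at most like $|s|^\beta\log(|s|)^b$. The semigroup is written as a Cauchy integral along one curve, this formula is averaged by means of the semigroup law, and the Fourier type inequality is applied twice. The argument yields the estimate without its additional logarithmic loss. It also gives stronger forms of their two theorems on resolvents that are singular at zero.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

Let $-A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex Banach space $X$, so that $u(t)=T(t)x$ solves
\[
u'(t)+Au(t)=0\quad(t\ge0),\qquad u(0)=x.
\]
In applications the resolvent $R(\lambda,A)=(\lambda-A)^{-1}$ is usually easier to estimate than the solution. One therefore wants to convert resolvent bounds into rates of decay for smooth initial data.

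For bounded semigroups this conversion is well understood. Batty and Duyckaerts~\cite{BD} treated arbitrary resolvent growth on Banach spaces. Borichev and Tomilov~\cite{BT} found the optimal rate on Hilbert spaces for polynomial growth, and finer scales of growth were handled in~\cite{BCT,RSS}.

Without boundedness, a first polynomial rate was obtained by B\'atkai, Engel, Pr\"uss and Schnaubelt~\cite{BEPS}. Rozendaal and Veraar improved it by taking the geometry of $X$ into account. Throughout the paper, $X$ has Fourier type $p\in[1,2]$, and $r\in[1,\infty]$ is defined by
\[
\frac1r=\frac1p-\frac1{p'}.
\]
We write $\Cm=\{\lambda\in\C\mid\re\lambda\le0\}$.

\begin{theorem}[see Theorem 4.9 in~\cite{RV}]
Let $\beta>0$. Suppose that $\Cm\subset\rho(A)$ and that $\|R(\lambda,A)\|\lesssim(1+|\lambda|)^\beta$ on $\Cm$. If $\rho\ge0$ and $\tau>(\rho+1)\beta+1/r$, then $\|T(t)(1+A)^{-\tau}\|\lesssim t^{-\rho}$ for $t\ge1$.
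\end{theorem}

Santana and Carvalho reached the endpoint exponent up to a logarithm, and they allowed a logarithmic factor in the resolvent bound. Their main theorem is the following.

\begin{theorem}[Theorem 1.10 in~\cite{SC}]\label{thm:SC}
Let $\beta>0$ and $b\ge0$. Suppose that $\Cm\subset\rho(A)$ and that
\begin{equation}\label{eq:hyp}
\|R(\lambda,A)\|\lesssim(1+|\lambda|)^\beta\log(2+|\lambda|)^b,\qquad\lambda\in\Cm.
\end{equation}
Let $\tau>\beta+1/r$ and $\delta>0$. Then, for all large $t$,
\[
\|T(t)(1+A)^{-\tau}\|\lesssim t^{1-\frac{\tau-1/r}{\beta}}\log(1+t)^{\frac{b(\tau-1/r)}{\beta}+\frac{1+\delta}{r}}.
\]
\end{theorem}

\begin{remark}
In~\cite{SC} the hypothesis is printed with $(\lambda+A)^{-1}$ in place of $R(\lambda,A)$. As in~\cite{RV,DRV}, it is to be read on the half-plane where the resolvent is assumed to exist, which is~\eqref{eq:hyp}.
\end{remark}

The proof in~\cite{SC} starts from the Fourier multiplier characterization of polynomial stability in~\cite{RV}, applied to powers of the resolvent on spaces defined through $\log(2+A)$. It then interpolates between integer rates. Finally, it removes the operator logarithms recursively, using complete Bernstein functions.

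For $b=0$, Deng, Rozendaal and Veraar~\cite{DRV} eliminated the factor $\log(1+t)^{(1+\delta)/r}$ by means of multipliers on vector-valued Besov spaces and real interpolation. Santana and Carvalho~\cite{SC2} later extended those estimates to regularly varying resolvent growth, again with Fourier multipliers and Besov spaces.

\subsection{Main results}

Our purpose is to give a direct proof of the following statement, which contains Theorem~\ref{thm:SC}.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and $b\ge0$, and suppose that $\Cm\subset\rho(A)$ and that~\eqref{eq:hyp} holds. Then, for each $\tau>\beta+1/r$,
\begin{equation}\label{eq:main}
\|T(t)(1+A)^{-\tau}\|\lesssim t^{1-\frac{\tau-1/r}{\beta}}\log(1+t)^{\frac{b(\tau-1/r)}{\beta}},\qquad t\ge1.
\end{equation}
\end{theorem}

The proof uses Cauchy's theorem, H\"older's inequality and the definition of Fourier type. It treats all values of $p$, $b$ and $\tau$ at once, and it quotes no earlier stability or multiplier theorem. In view of~\cite{DRV,SC2}, we claim no priority for the estimate~\eqref{eq:main}; the contribution is the proof.

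\begin{remark}
Each ingredient has a precedent.
\begin{enumerate}
\item Moving a contour past the imaginary axis, by a distance comparable to the reciprocal of the resolvent norm, is standard in quantified Tauberian theory; see~\cite{BD}.
\item The semigroup law on a bounded time interval is used to pass from integral to pointwise estimates in~\cite{LS} and in Proposition~3.2 of~\cite{RV}. Localizing at both ends of $[0,t]$, as we do, is close to the proof of the Gearhart--Pr\"uss theorem by Helffer and Sj\"ostrand~\cite{HS}.
\item Two applications of the Fourier type inequality, with H\"older's inequality in between, are the mechanism behind the multiplier theorem in Proposition~3.9 of~\cite{RVtype}.
\end{enumerate}
The simplification comes from carrying out the last two steps on the curved contour instead of the imaginary axis. On that contour the factor $e^{-tz}$ supplies the decay in $t$, and the problem reduces to the $L^r$ norm of one explicit scalar function. Powers of the resolvent, interpolation and auxiliary function spaces are then unnecessary.
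\end{remark}

The same argument allows a singularity at zero.

\begin{theorem}\label{thm:both}
Let $A$ be sectorial with $\Cm\setminus\{0\}\subset\rho(A)$. Let $\alpha\ge1$, $\beta>0$ and $a,b\ge0$, and suppose that for $\lambda\in\Cm\setminus\{0\}$,
\begin{align}
\|R(\lambda,A)\|&\lesssim|\lambda|^{-\alpha}\log(1+1/|\lambda|)^a,&&|\lambda|\le1,\label{eq:zero}\\
\|R(\lambda,A)\|&\lesssim|\lambda|^{\beta}\log(1+|\lambda|)^b,&&|\lambda|\ge1.\label{eq:infty}
\end{align}
Then, for $\sigma>\alpha-1$, $\tau>\beta+1/r$ and $t\ge1$,
\[
\|T(t)A^\sigma(1+A)^{-\sigma-\tau}\|\lesssim
t^{1-\frac{\sigma+1}{\alpha}}\log(1+t)^{\frac{a(\sigma+1)}{\alpha}}
+t^{1-\frac{\tau-1/r}{\beta}}\log(1+t)^{\frac{b(\tau-1/r)}{\beta}}.
\]
\end{theorem}

If the semigroup is asymptotically analytic (Definition~\ref{def:aa}), the initial data need no smoothness.

\begin{theorem}\label{thm:zero}
Let $A$ be sectorial with $\Cm\setminus\{0\}\subset\rho(A)$, and let $(T(t))_{t\ge0}$ be asymptotically analytic. Suppose that~\eqref{eq:zero} holds for some $\alpha\ge1$ and $a\ge0$. Then, for each $\sigma>\alpha-1$,
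\[
\|T(t)A^\sigma(1+A)^{-\sigma}\|\lesssim t^{1-\frac{\sigma+1}{\alpha}}\log(1+t)^{\frac{a(\sigma+1)}{\alpha}},\qquad t\ge1.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Let $0\le\rho\le\min\{\frac{\sigma+1}{\alpha},\frac{\tau-1/r}{\beta}\}-1$. Theorem~\ref{thm:both} gives the bound $t^{-\rho}\log(1+t)^{\max\{a,b\}(\rho+1)}$. It thus implies Theorem~1.11 in~\cite{SC}, where the logarithm has exponent $\max\{a,b\}(\lceil\rho\rceil+1)+1/r+\delta$. Sectoriality serves to define $A^\sigma$, and it is also assumed in Section~4 of~\cite{SC}.
\item Theorem~\ref{thm:zero} removes a factor $\log(1+t)^{1+\delta}$ from Theorem~1.12 in~\cite{SC}.
\end{enumerate}
\end{remark}

Section~\ref{sec:prelim} fixes notation and proves two elementary lemmas. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:infty}. Sections~\ref{sec:both} and~\ref{sec:zero} contain the proofs of Theorems~\ref{thm:both} and~\ref{thm:zero}.

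\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\LX$ for the bounded operators on $X$ and $\dom(A)$ for the domain of $A$. We set
\[
K:=\sup_{0\le u\le1}\|T(u)\|.
\]
The symbol $\lesssim$ denotes an inequality up to a constant that does not depend on the variables displayed, such as $t$, $s$ or $\lambda$.

The Fourier transform is $\F g(s)=\int_\R e^{-isu}g(u)\,du$. That $X$ has Fourier type $p$ means that, for some constant $\F_{p,X}$,
\begin{equation}\label{eq:HY}
\|\F g\|_{L^{p'}(\R;X)}\le\F_{p,X}\|g\|_{L^p(\R;X)},\qquad g\in L^1(\R;X)\cap L^p(\R;X).
\end{equation}
This holds with $p=1$ for every Banach space.

\subsection{A class of growth functions}

For $\beta>0$ and $b\ge0$, put
\[
m(v)=m_{\beta,b}(v):=v^\beta(1+\log_+v)^b,\qquad v>0,
\]
where $\log_+v=\max\{\log v,0\}$. This is an increasing bijection of $(0,\infty)$ with $m(1)=1$. Since $\log_+$ of a product is at most the sum of the $\log_+$ of the factors,
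\begin{equation}\label{eq:sub}
m(vw)\le m(v)m(w),\qquad v,w>0.
\end{equation}
The right-hand side of~\eqref{eq:hyp} is comparable to $m(1+|\lambda|)$.

\begin{lemma}\label{lem:scalar}
Let $c>0$, $r\in[1,\infty]$ and $\tau>\beta+1/r$. Set $G_t(v):=v^{-\tau}m(v)e^{-ct/m(v)}$. Then
\[
\|G_t\|_{L^r(0,\infty)}\lesssim t^{1-\frac{\tau-1/r}{\beta}}\log(1+t)^{\frac{b(\tau-1/r)}{\beta}},\qquad t\ge1.
\]
\end{lemma}

\begin{proof}
The function $G_1$ is continuous, tends to $0$ as $v\to0$, and is at most $v^{\beta-\tau}(1+\log v)^b$ for $v\ge1$. Hence $G_1\in L^r(0,\infty)$.

Choose $N\ge1$ with $m(N)=t$. By~\eqref{eq:sub}, $m(Nv)\le t\,m(v)$. Since $w\mapsto we^{-ct/w}$ is increasing, $G_t(Nv)\le tN^{-\tau}G_1(v)$, and so
\[
\|G_t\|_{L^r}\le t\,N^{-(\tau-1/r)}\|G_1\|_{L^r}.
\]
Finally, $N^\beta\le t$ gives $t=m(N)\le N^\beta(1+\beta^{-1}\log t)^b$. Therefore $N^{-1}\lesssim t^{-1/\beta}\log(1+t)^{b/\beta}$.
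\end{proof}

\subsection{Functional calculus}

Let $S_\theta=\{z\ne0\mid|\arg z|<\theta\}$. The operator $A$ is sectorial of angle $\omega<\pi$ if $\sigma(A)\subset\overline{S_\omega}$ and $zR(z,A)$ is bounded outside $S_\theta$ for each $\theta\in(\omega,\pi)$. For such $\theta$ and for $\sigma,\tau>0$, the fractional powers satisfy
\begin{equation}\label{eq:frac}
A^\sigma(1+A)^{-\sigma-\tau}=\frac1{2\pi i}\int_{\partial S_\theta}\frac{z^\sigma}{(1+z)^{\sigma+\tau}}R(z,A)\,dz,
\end{equation}
where $\partial S_\theta$ runs from $\infty e^{i\theta}$ to $\infty e^{-i\theta}$. If $A$ is invertible, then $\sigma=0$ is allowed. These are basic facts of the sectorial calculus; see Chapters~2 and~3 of~\cite{Haase}. The operators in~\eqref{eq:frac} commute with $T(t)$, because the resolvent does.

If $\Cm\subset\rho(A)$, then $A$ is invertible and sectorial of angle $\pi/2$. Indeed, the resolvent is bounded on compact subsets of $\Cm$, and $\|R(z,A)\|\lesssim1/|\re z|$ when $-\re z$ is large, since $-A$ is a generator.

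We shall use two identities, valid for $z\in\rho(A)$:
\begin{align}
zR(z,A)x&=x+R(z,A)Ax,&&x\in\dom(A),\label{eq:id1}\\
T(t)R(z,A)x&=e^{-tz}R(z,A)x+\int_0^te^{-(t-u)z}T(u)x\,du,&&x\in X,\ t\ge0.\label{eq:id2}
\end{align}
The second follows by integrating the derivative of $u\mapsto e^{-(t-u)z}T(u)R(z,A)x$ over $[0,t]$.

\subsection{Fourier type along a curve}

Given a continuous function $\eps:\R\to[0,1]$, define
\begin{equation}\label{eq:V}
\gamma(s):=\eps(s)-is,\qquad V(s)x:=\int_0^1e^{u\gamma(s)}T(u)x\,du\qquad(s\in\R,\ x\in X).
\end{equation}

\begin{lemma}\label{lem:HY}
Let $W:\R\to\LX$ be piecewise continuous with $\|W\|_{L^r}<\infty$. Let $x\in X$ be such that $h(s):=W(s)V(s)x$ is integrable. Then
\[
\Big\|\int_\R V(s)W(s)V(s)x\,ds\Big\|\le(eK\F_{p,X})^2\,\|W\|_{L^r}\|x\|.
\]
\end{lemma}

\begin{proof}
We use the expansion $e^{u\gamma(s)}=\sum_{k\ge0}\frac1{k!}\eps(s)^ku^ke^{-isu}$, which converges absolutely and uniformly for $u\in[0,1]$ and $s\in\R$.

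Put $g_k(u)=\mathbf 1_{[0,1]}(u)u^kT(u)x$, so that $\|g_k\|_{L^p}\le K\|x\|$. Then $V(s)x=\sum_k\frac1{k!}\eps(s)^k\F g_k(s)$, and~\eqref{eq:HY} gives $\|V(\cdot)x\|_{L^{p'}}\le eK\F_{p,X}\|x\|$. Since $1/p=1/r+1/p'$, H\"older's inequality yields
\[
\|h\|_{L^p}\le eK\F_{p,X}\|W\|_{L^r}\|x\|.
\]
By the same expansion and Fubini's theorem,
\[
\int_\R V(s)h(s)\,ds=\sum_{k\ge0}\frac1{k!}\int_0^1u^kT(u)\,\F(\eps^kh)(u)\,du.
\]
The $k$th integral has norm at most $K\|\F(\eps^kh)\|_{L^{p'}}\le K\F_{p,X}\|h\|_{L^p}$. Summing over $k$ finishes the proof.
\end{proof}

\section{Singularity at infinity}\label{sec:infty}

Assume the hypotheses of Theorem~\ref{thm:main}, and put $f(z):=(1+z)^{-\tau}$, so that $f(A)=(1+A)^{-\tau}$. Choose $c\in(0,1]$ such that $\|R(z,A)\|\le m(1+|z|)/(2c)$ on $\Cm$. In~\eqref{eq:V}, take
\[
\eps(s):=\frac{c}{m(1+|s|)}.
\]
This function is piecewise $C^1$ with bounded derivative. Let $\Gamma$ be the path $s\mapsto\gamma(s)$, $s\in\R$, which runs downwards just to the right of $i\R$.

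Since $\eps(s)\|R(-is,A)\|\le1/2$, the Neumann series at $-is$ shows that
\begin{equation}\label{eq:neumann}
\xi-is\in\rho(A)\quad\text{and}\quad\|R(\xi-is,A)\|\le1/\eps(s)\qquad\text{for }0\le\xi\le\eps(s).
\end{equation}
Thus the resolvent exists on $\Gamma$ and to its left, and there $\|R(z,A)\|\lesssim m(1+|z|)$.

\begin{proposition}\label{prop:rep}
For $x\in\dom(A)$ and $t\ge0$,
\begin{equation}\label{eq:rep}
T(t)f(A)x=\frac1{2\pi i}\int_\Gamma e^{-tz}f(z)R(z,A)x\,dz,
\end{equation}
and $f(z)R(z,A)x$ is absolutely integrable on $\Gamma$.
\end{proposition}

\begin{proof}
Fix $\theta\in(\pi/2,\pi)$ for which~\eqref{eq:frac} holds. The function $f(z)R(z,A)x$ is holomorphic on the closed region between $\partial S_\theta$ and $\Gamma$. By~\eqref{eq:id1}, it is $O(|z|^{-1-\tau}m(|z|))$ there as $|z|\to\infty$. Since $\tau>\beta$, it is absolutely integrable on $\Gamma$, and its integrals over the horizontal segments joining the two paths at $\im z=\pm n$ tend to $0$ as $n\to\infty$. By Cauchy's theorem we may replace $\partial S_\theta$ by $\Gamma$ in~\eqref{eq:frac}, applied to $x$. This is~\eqref{eq:rep} for $t=0$.

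Now apply $T(t)$ to this formula and use~\eqref{eq:id2}. It remains to show that $\int_\Gamma f(z)E(z)\,dz=0$, where
\[
E(z):=\int_0^te^{-(t-u)z}T(u)x\,du.
\]
The function $E$ is entire, and integration by parts gives
\[
zE(z)=T(t)x-e^{-tz}x+\int_0^te^{-(t-u)z}T(u)Ax\,du.
\]
This is bounded for $\re z\ge0$. Hence $f(z)E(z)=O(|z|^{-1-\tau})$ in the right half-plane, and the integral vanishes on closing $\Gamma$ to the right.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

Since the semigroup is locally bounded, we may assume that $t\ge2$. Let $x\in\dom(A)$ and $u,v\in[0,1]$. Write
\[
T(t)f(A)x=T(u)\,\big[T(t-u-v)f(A)\big]\,T(v)x,
\]
and apply Proposition~\ref{prop:rep} at time $t-u-v$ to the vector $T(v)x\in\dom(A)$. This gives
\[
T(t)f(A)x=\frac1{2\pi i}\int_\Gamma e^{uz}T(u)\,\big[e^{-tz}f(z)R(z,A)\big]\,e^{vz}T(v)x\,dz.
\]
The left-hand side does not depend on $(u,v)$, and the integrand has norm at most $K^2\|f(z)R(z,A)x\|$. We may therefore integrate over $(u,v)\in[0,1]^2$ and use Fubini's theorem to obtain
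\begin{equation}\label{eq:key}
T(t)f(A)x=\int_\R V(s)W_t(s)V(s)x\,ds,\qquad
W_t(s):=\frac{\gamma'(s)}{2\pi i}\,e^{-t\gamma(s)}f(\gamma(s))R(\gamma(s),A).
\end{equation}
The function $W_t(s)V(s)x$ is integrable, because its norm is at most $K|\gamma'(s)|\,\|f(\gamma(s))R(\gamma(s),A)x\|$. By~\eqref{eq:neumann} and the boundedness of $\gamma'$,
\[
\|W_t(s)\|\lesssim(1+|s|)^{-\tau}\,m(1+|s|)\,e^{-ct/m(1+|s|)}=G_t(1+|s|).
\]
Lemma~\ref{lem:HY} and the density of $\dom(A)$ now give
\[
\|T(t)f(A)\|\le(eK\F_{p,X})^2\|W_t\|_{L^r}\lesssim\|G_t\|_{L^r(0,\infty)},
\]
and~\eqref{eq:main} follows from Lemma~\ref{lem:scalar}.\qed

\section{Singularity at infinity and zero}\label{sec:both}

Assume the hypotheses of Theorem~\ref{thm:both}. We now put $f(z):=z^\sigma(1+z)^{-\sigma-\tau}$ and
\[
M(s):=\max\{m_{\alpha,a}(1/s),\,m_{\beta,b}(s)\},\qquad s>0.
\]
The maximum is the first term for $s\le1$ and the second for $s\ge1$. Choose $c\in(0,1]$ such that $\|R(z,A)\|\le M(|z|)/(2c)$ on $\Cm\setminus\{0\}$. In~\eqref{eq:V}, take
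\[
\eps(s):=\frac c{M(|s|)}\quad(s\ne0),\qquad\eps(0):=0.
\]
Because $\alpha\ge1$, this function is continuous and piecewise $C^1$ with bounded derivative, and $\eps(s)\le\min\{1,|s|\}$. The path $\Gamma$ now passes through the origin.

The bound~\eqref{eq:neumann} holds for $s\ne0$, with the same proof. The points $z=\xi-is$ occurring there satisfy $|s|\le|z|\le2|s|$, so $M(|s|)\lesssim M(|z|)$ by~\eqref{eq:sub}. Hence $\|R(z,A)\|\lesssim M(|z|)$ for all $z\ne0$ on $\Gamma$ or to its left.

\begin{proposition}\label{prop:rep0}
Proposition~\ref{prop:rep} holds for this function $f$ and this path $\Gamma$.
\end{proposition}

\begin{proof}
The estimates at infinity are unchanged, so only the origin needs attention. Between $\partial S_\theta$ and $\Gamma$,
\[
\|f(z)R(z,A)\|=O\big(|z|^{\sigma-\alpha}\log(1/|z|)^a\big),\qquad z\to0,
\]
and $\sigma-\alpha>-1$. This gives absolute integrability at the origin. It also shows that the integrals over the horizontal segments joining the two paths at $\im z=\pm1/n$, which have length $O(1/n)$, tend to $0$. Cauchy's theorem on the two regions $1/n\le\pm\im z\le n$ between the paths then yields~\eqref{eq:rep} for $t=0$.

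The function $fE$ is holomorphic for $\re z>0$, continuous for $\re z\ge0$, and $O(|z|^{-1-\tau})$ at infinity. So its integral over $\Gamma$ vanishes as before, and~\eqref{eq:rep} follows for all $t\ge0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:both}}

Let $t\ge2$ and $x\in\dom(A)$. The derivation of~\eqref{eq:key} applies verbatim, with Proposition~\ref{prop:rep0} in place of Proposition~\ref{prop:rep}. Split the integral in~\eqref{eq:key} at $|s|=1$. Apply Lemma~\ref{lem:HY} with Fourier type $1$ to the part $|s|\le1$, and with Fourier type $p$ to the remainder. This gives
\[
\|T(t)f(A)\|\lesssim\|W_t\|_{L^1(|s|\le1)}+\|W_t\|_{L^r(|s|>1)}.
\]
For $|s|>1$ we have $\|W_t(s)\|\lesssim G_t(|s|)$, so Lemma~\ref{lem:scalar} bounds the second norm by the second term in the theorem.

For $|s|\le1$ we have $|f(\gamma(s))|\lesssim|s|^\sigma$. The substitution $v=1/|s|$ therefore gives
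\[
\|W_t\|_{L^1(|s|\le1)}\lesssim\int_1^\infty v^{-\sigma-2}\,m_{\alpha,a}(v)\,e^{-ct/m_{\alpha,a}(v)}\,dv.
\]
Since $\sigma+2>\alpha+1$, Lemma~\ref{lem:scalar} applies with $(\alpha,a,\sigma+2,1)$ in place of $(\beta,b,\tau,r)$. It bounds this integral by the first term in the theorem.\qed

\section{Singularity at zero}\label{sec:zero}

\begin{definition}[see~\cite{BBS}]\label{def:aa}
The semigroup $(T(t))_{t\ge0}$ is \emph{asymptotically analytic} if there exist $\eta>0$ and an exponentially bounded holomorphic function $S$, defined on a sector around $(0,\infty)$ with values in $\LX$, such that $\|T(t)-S(t)\|\lesssim e^{-\eta t}$ for $t>0$.
\end{definition}

\subsection*{Proof of Theorem~\ref{thm:zero}}

\textbf{Step 1: splitting $T(t_0)$.} Choose $t_0>0$ such that $\|T(t)-S(t)\|\le1/8$ for $t\ge t_0$. Since $S$ is norm continuous, there is $\delta>0$ such that $\|T(t_0+u)-T(t_0)\|\le1/2$ for $0\le u\le2\delta$. Set
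\[
Px:=\frac1{\delta^2}\int_0^\delta\!\!\int_0^\delta T(t_0+u+v)x\,du\,dv,\qquad Q:=T(t_0)-P.
\]
Then $\|Q\|\le1/2$ and $P$ maps $X$ into $\dom(A^2)$. Consequently $AP$ and $(1+A)^2P$ are bounded.

\medskip
\noindent\textbf{Step 2: the resolvent is bounded at infinity.} This is known~\cite{BBS}, but it also follows quickly from Step~1. For $z\in\Cm\setminus\{0\}$ and $x\in X$, identity~\eqref{eq:id2} reads
\[
R(z,A)x=e^{t_0z}R(z,A)(Q+P)x-\int_0^{t_0}e^{uz}T(u)x\,du.
\]
By~\eqref{eq:id1}, $\|R(z,A)P\|\le|z|^{-1}(\|P\|+\|R(z,A)\|\,\|AP\|)$. For $|z|\ge1+4\|AP\|$ it follows that
\[
\|R(z,A)\|\le\tfrac34\|R(z,A)\|+\|P\|+t_0\sup_{0\le u\le t_0}\|T(u)\|.
\]
Together with continuity, this shows that the resolvent is bounded on $\{z\in\Cm\mid|z|\ge1\}$. In particular,~\eqref{eq:infty} holds with $b=0$ and any $\beta>0$.

\medskip
\noindent\textbf{Step 3: iteration.} Put
\[
B:=A^\sigma(1+A)^{-\sigma},\qquad g(t):=t^{1-\frac{\sigma+1}{\alpha}}\log(1+t)^{\frac{a(\sigma+1)}{\alpha}}.
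\]
Apply Theorem~\ref{thm:both} with $p=1$, $\tau=2$, $b=0$ and $\beta=\alpha/(\sigma+1)<1$. It gives $\|T(t)B(1+A)^{-2}\|\lesssim g(t)$ for $t\ge1$. Since
\[
T(t+t_0)B=T(t)BQ+T(t)B(1+A)^{-2}\,(1+A)^2P,
\]
there is a constant $C$ such that
\[
\|T(t+t_0)B\|\le\tfrac12\|T(t)B\|+Cg(t),\qquad t\ge1.
\]
Now $g(t)/g(t+t_0)\to1$ as $t\to\infty$. Hence $\psi(t):=\|T(t)B\|/g(t)$ satisfies $\psi(t+t_0)\le\frac34\psi(t)+2C$ for all large $t$. As $\psi$ is locally bounded on $[1,\infty)$, it is bounded there.\qed

\end{document}
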